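\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CT}{\mathcal T}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\title{Totally tangent lines to plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth plane curve of even degree $d\ge4$ has fewer than
$92d$ totally tangent lines, whereas the Fermat curve has at least $3d$. Thus,
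the maximal number of lines on a double plane grows linearly in the degree;
the bounds given by Pl\"ucker's formulas and by lattice theory are quadratic.
The proof rests on a new family of inequalities for the multiple tangents of
an irreducible plane curve.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

The ground field is $\C$ throughout. Some restriction on the characteristic
is necessary, see Remark~\ref{rem.sharp}.

\subsection{Principal results}\label{s.results}
The problem of bounding the number of lines on a polarized surface has two
classical instances. The first one concerns smooth surfaces of degree~$d$ in
$\PP^3$. Clebsch~\cite{Clebsch} obtained the bound $d(11d-24)$, which was
lowered by Segre~\cite{Segre} and then, to $11d^2-30d+18$, by Bauer and
Rams~\cite{Bauer.Rams}. The Fermat surface has $3d^2$ lines, so the order of
growth has long been known. The maximum is $27$ for cubics and $64$ for
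quartics \cite{Segre,Rams.Schuett,DIS}. Smooth $K3$-surfaces of higher degree
are treated in~\cite{Degtyarev:lines}.

The second instance concerns double planes. Let $C\subset\PP^2$ be a reduced
curve of even degree~$d$. A line $\ell\not\subset C$ is \emph{totally tangent}
to~$C$ if all local intersection numbers of $\ell$ and~$C$ are even. We denote
the number of such lines by $t(C)$. If $C$ is smooth, the double plane
branched along~$C$ contains exactly $2t(C)$ lines. A smooth quartic has
$t(C)=28$. For smooth sextics, Elkies~\cite{Elkies} proved that $t(C)\le76$,
and Degtyarev~\cite{Degtyarev:sextics} found the sharp bound $t(C)\le72$ by a
computer aided study of Niemeier lattices.

For large~$d$, even the order of growth seems to have been unknown.
Pl\"ucker's formulas give a bound asymptotic to $4d^2$. Elkies' lattice
argument works in every degree and gives $3d^2-6d+4$, see
Proposition~\ref{prop.Elkies}. We know of no subquadratic bound in the
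literature. Our principal result is that the true order is linear.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Every smooth plane curve $C$ of even degree $d\ge4$ has $t(C)<92d$, and the
Fermat curve has $t(C)\ge3d$. Hence, the maximal number of lines on a smooth
double plane with a branch curve of degree~$d$ lies between $6d$ and $184d$.
\end{theorem}

Theorem~\ref{th.main} is a special case of a statement on multiple tangents.
Let $C$ be an irreducible plane curve of degree $d\ge2$ and class~$D$. For a
line~$\ell$, denote by $m_\ell$ the multiplicity of the dual curve at the
point~$\ell$. A line tangent to~$C$ at $k$ points has $m_\ell\ge k$, and for
smooth~$C$ one has $m_\ell=d-|\ell\cap C|$.

\begin{theorem}[see \S\ref{proof.Pluecker}]\label{th.Pluecker}
Let $C$ be an irreducible plane curve of degree $d\ge2$ and class~$D$, and let
$s$ be an integer such that either $s=1$ or $2\le s\le D/d$. Then
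\begin{equation}\label{eq.Pluecker}
\sum_{\ell\,:\,m_\ell>s}m_\ell(m_\ell-s)\le
 \frac{2D\bigl(D+2(s-1)d\bigr)}{s+1}-sD.
\end{equation}
\end{theorem}

For $s=1$ this is the classical inequality $\sum m_\ell(m_\ell-1)\le D(D-1)$.
For large~$s$, the leading term on the right is smaller by a factor of about
$s/2$. As a result, multiple tangents obey a bound of the Szemer\'edi--Trotter
type.

\begin{corollary}[see \S\ref{proof.Pluecker}]\label{cor.ST}
Let $C$ be an irreducible plane curve of degree $d\ge2$, class~$D$, and
geometric genus~$g$, and let $k\ge2$. The number $N_k$ of lines with
$m_\ell\ge k$ satisfies
\[
N_k\le\frac{8D^2}{k^3}+\frac{12Dd}{k^2}.
\]
In particular, $N_k\le20d^4/k^3$. If $k\ge\varepsilon d$, where
$0<\varepsilon\le1$, then $N_k\le40\varepsilon^{-3}(1+g/d)$.
\end{corollary}

The classical bound is of order $d^4/k^2$. The last assertion is a planar
counterpart of the Riemann--Hurwitz bound on the number of totally branched
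values of a function on a curve. The order $1+g/d$ cannot be improved, see
Remark~\ref{rem.sharp}.

The linear bound persists for arbitrary reduced curves, and it extends from
double planes to coverings of any fixed degree.

\begin{theorem}[see \S\ref{proof.reduced}]\label{th.reduced}
For each $0<\varepsilon<1$ there is a constant $c(\varepsilon)$ with the
following property. If $C$ is a reduced plane curve of degree
$d\ge c(\varepsilon)$, then at most $c(\varepsilon)d$ lines meet~$C$ in at
most $(1-\varepsilon)d$ points while avoiding all points of~$C$ of
multiplicity greater than $\varepsilon d/2$.
\end{theorem}

\begin{theorem}[see \S\ref{proof.normal}]\label{th.normal}
There is an absolute constant $c$ such that $t(C)\le cd$ for every reduced
plane curve $C$ of even degree $d\ge4$ that is not a union of concurrent
lines. The corresponding normal double plane contains at most $(2c+1)d$ lines.
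\end{theorem}

\begin{theorem}[see \S\ref{proof.covers}]\label{th.covers}
For each $n\ge2$ there is a constant $c_n$ with the following property. Let
$\pi\colon X\to\PP^2$ be a finite morphism of degree~$n$ from a smooth
projective surface, and let $H:=\pi^*\CO(1)$. If $K_X$ is numerically
equivalent to $\kappa H$ with $\kappa\ge c_n$, then $X$ contains at most
$c_n\kappa$ irreducible curves~$L$ with $H\cdot L=1$.
\end{theorem}

\begin{remark}\label{rem.sharp}
The orders of growth above are optimal. For Theorem~\ref{th.covers}, the
surface $w^n=x^{na}+y^{na}+z^{na}$ in $\PP(1,1,1,a)$ has $\kappa=(n-1)a-3$ and
at least $3n^2a$ lines. For the last part of Corollary~\ref{cor.ST}, take the
curve $y^d=P(x)$, where $P$ has degree $N\le d$ and simple roots. It has $N$
vertical lines with $m_\ell=d-1$, and $2g\le(N-1)(d-1)$, so that $N\ge1+2g/d$.

We do not find the exact maximum of $t(C)$ for any $d\ge8$, and the constant
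$92$ is unlikely to be sharp. By~\cite{Degtyarev:sextics}, a constant valid in
all degrees is at least~$12$. For $d\le32$, Proposition~\ref{prop.Elkies} is
stronger than Theorem~\ref{th.main}. In odd characteristic~$p$ there is no
linear bound: for $q=p^r$, the Fermat curve of degree $q+1$ has $q^3+1$
tangent lines with a single point of contact.
\end{remark}

\subsection{Contents of the paper}\label{s.contents}
In \S\ref{S.reduction} we restate the problem in terms of the dual curve and
record what lattice theory gives. The main argument is in \S\ref{S.approach}.
We start from the trivial bundle on the dual plane whose fiber is the space of
forms of degree $s-1$. Along the dual curve we impose, with a fractional
weight, the condition that a form should vanish at the point of tangency. The
resulting sheaf is semistable, essentially by B\'ezout's theorem. At a
multiple tangent, the points of tangency are collinear, so they impose at most
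$s$ conditions. This makes the second Chern character large, and Bogomolov's
inequality gives~\eqref{eq.Pluecker}. The counts are made in \S\ref{S.bounds},
and the remaining proofs are completed in \S\ref{S.proofs}.

Several ideas come from earlier work. Bogomolov's inequality for parabolic
bundles was applied to line and hyperplane arrangements by Panov~\cite{Panov}
and by de~Borbon and Panov~\cite{deBorbon.Panov}. They use the tangent bundle,
and our weights on the exceptional curves follow the same rule as theirs. The
removal of fractional weights by a Galois covering is standard,
cf.~\cite{Biswas}. Putting formally $d=0$ and $s=2$ in~\eqref{eq.Pluecker},
one gets Langer's inequality~\cite{Langer} for an arrangement of $D$ lines.
The use of forms of degree comparable with the multiplicities was suggested by
the algebraic approach to the Szemer\'edi--Trotter theorem due to
Lewko~\cite{Lewko} (see also Miao and Xie~\cite{Miao.Xie}); the resulting
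count resembles the rank bounds for design matrices in~\cite{DSW}. Finally,
the linear order is what one expects from the real picture, where the ovals
of~$C$ lie in faces of the arrangement of its totally tangent lines,
cf.~\cite{CEGSW}. None of these results is used in the proof of
Theorem~\ref{th.Pluecker}, whose only deep ingredient is Bogomolov's theorem
in its classical form.

\section{The reduction}\label{S.reduction}

\subsection{The dual curve}\label{s.dual}
Let $C\subset\PP^2$ be an irreducible curve of degree $d\ge2$, and let
$\Sigma$ be its normalization, of genus~$g$. The Gauss map
$\lambda\colon\Sigma\to\check\PP^2$ is birational onto the dual curve, whose
degree is the class~$D$. Projecting $C$ from a general point, we have
$D\le2d+2g-2$. Hence $D\le d(d-1)$, and equality holds if $C$ is smooth.

Let $P\in\Sigma$. In suitable affine coordinates, the branch of~$C$ at~$P$ is
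$x=t^{e_P}$, $y=t^{e_P+m_P}+\dots$, where $e_P,m_P\ge1$. The coefficients $a$,
$b$ of the moving tangent line $y=ax+b$ have orders $m_P$ and $e_P+m_P$,
respectively. Thus, the dual branch has multiplicity~$m_P$, and the scheme
theoretic fiber of~$\lambda$ over a point $\ell\in\check\PP^2$ is the divisor
\[
\lambda^{-1}(\ell)=\sum_{\lambda(P)=\ell}m_PP,\qquad
\deg\lambda^{-1}(\ell)=m_\ell.
\]
A linear form defining~$\ell$ has order $e_P+m_P$ at each point
$P\in\lambda^{-1}(\ell)$. Therefore,
\begin{equation}\label{eq.vanish}
\text{the equation of $\ell$ vanishes on the divisor $\lambda^{-1}(\ell)$,
and $m_\ell<d$.}
\end{equation}

Now let $C$ be any reduced curve of degree~$d$, and let $e_p$ be its
multiplicity at a point~$p$. Put $m_\ell(C):=\sum_im_\ell(C_i)$, the sum
running over the components $C_i$ that are not lines. Adding up the
intersection numbers branch by branch, for each line $\ell\not\subset C$ we
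obtain
\begin{equation}\label{eq.defect}
d-|\ell\cap C|=m_\ell(C)+\sum_{p\in\ell\cap C}(e_p-1).
\end{equation}
Intersecting $C$ with a general polar curve, we also have
\begin{equation}\label{eq.polar}
\sum_{p\in C}e_p(e_p-1)\le d(d-1).
\end{equation}

\subsection{The covering surface}\label{s.cover}
Let $\pi\colon X\to\PP^2$ be a finite morphism and $H:=\pi^*\CO(1)$. A
\emph{line} on~$X$ is an irreducible curve $L$ with $H\cdot L=1$. It is mapped
isomorphically onto a line in~$\PP^2$.

Let $X$ be the double plane $w^2=F$, where $C=\{F=0\}$ is reduced of degree
$d=2k$. A line $\ell\not\subset C$ is the image of a line on~$X$ if and only
if $F|_\ell$ is a square, that is, $\ell$ is totally tangent. In this case,
$\pi^{-1}(\ell)$ consists of two lines. There is also one line over each
linear component of~$C$. Thus, $X$ has at most $2t(C)+d$ lines, and exactly
$2t(C)$ if $C$ is smooth. In the smooth case, \eqref{eq.defect} shows that
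\begin{equation}\label{eq.total}
m_\ell\ge d/2\quad\text{for each totally tangent line $\ell$}.
\end{equation}

\subsection{The lattice bound}\label{s.lattice}
The next statement is included for comparison. For $d=6$ it is due to
Elkies~\cite{Elkies}, and the proof is the same in any degree.

\begin{proposition}\label{prop.Elkies}
A smooth curve $C$ of degree $d=2k\ge4$ has $t(C)\le3d^2-6d+4$.
\end{proposition}

\begin{proof}
On the double plane we have $K_X=(k-3)H$ and $H^2=2$. The orthogonal
complement of~$H$ in $H^{1,1}(X;\mathbb R)$ is negative definite of dimension
$r=3k^2-3k+1$. Choose one line $L_i$ over each of the $N:=t(C)$ totally
tangent lines and put $v_i:=2L_i-H\in H^\perp$. We have $L_i^2=1-k$ and
$L_i\cdot L_j\in\{0,1\}$ for $i\ne j$, so that $v_i^2=-2(d-1)$ and
$v_i\cdot v_j=\pm2$. The normalized Gram matrix $G$ of these vectors has rank
at most~$r$. Hence $(\operatorname{tr}G)^2\le r\operatorname{tr}G^2$, which
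reads
\[
N\bigl((d-1)^2-r\bigr)\le r\bigl((d-1)^2-1\bigr).
\]
Since $(d-1)^2-r=k(k-1)$, this is $N\le4r=3d^2-6d+4$.
\end{proof}

\section{The approach}\label{S.approach}

The goal of this section is the following statement. It does not require
$\lambda$ to be a Gauss map, and the singularities of its image are arbitrary.

\begin{proposition}\label{prop.key}
Let $\Sigma$ be a smooth connected projective curve, and let
$\lambda\colon\Sigma\to\Pi\cong\PP^2$ be a morphism which is birational onto a
curve of degree $D\ge2$. Let $\CA$ be a line bundle on~$\Sigma$ of degree
$a<D$, and let $W\subset H^0(\Sigma,\CA)$ be a subspace of dimension $w\ge1$.

Let $\fL\subset\lambda(\Sigma)$ be a finite set. For each $\ell\in\fL$, denote
by $m_\ell$ the multiplicity of $\lambda(\Sigma)$ at~$\ell$, and let
$W_\ell\subset W$ be a subspace of codimension $s_\ell$ whose elements vanish
on the divisor $\lambda^{-1}(\ell)$. Assume that $wm_\ell\le Ds_\ell$. Then
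\[
\sum_{\ell\in\fL}\Bigl(\frac{m_\ell^2}{s_\ell}-m_\ell\Bigr)
 \le\frac{D(D+2a)}{w}-D.
\]
\end{proposition}

\subsection{Bogomolov's inequality}\label{s.Bogomolov}
Let $Z$ be a smooth projective surface and $M$ a nef divisor on~$Z$ with
$M^2>0$. The \emph{slope} of a nonzero torsion free sheaf~$V$ is
$c_1(V)\cdot M/\rank V$. The sheaf is \emph{$M$-semistable} if it has no
subsheaf of larger slope.

\begin{theorem}[Bogomolov~\cite{Bogomolov}]\label{th.Bogomolov}
An $M$-semistable torsion free sheaf $V$ of rank~$w$ satisfies
$2w\ch_2(V)\le c_1(V)^2$.
\end{theorem}

Here $M$ need not be ample. Indeed, if the inequality fails, then by
\cite[Theorem~7.3.3]{HL} there is a subsheaf $V'\subset V$ such that the class
$\xi:=c_1(V')/\rank V'-c_1(V)/w$ has $\xi^2>0$ and is positive on ample
divisors. By the Hodge index theorem, $\xi\cdot M>0$.

The next lemma will spare us any local analysis of singularities.

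\begin{lemma}\label{lem.local}
Let $\rho\colon Z\to Y$ be a resolution of a normal projective surface, and
let $\CT$ be a sheaf of finite length on~$Y$. Then $c_1(\rho^*\CT)$ is a
combination of curves contracted by~$\rho$, and $\ch_2(\rho^*\CT)\ge0$.
\end{lemma}

\begin{proof}
The first assertion holds because $\rho^*\CT$ is supported on finitely many
fibers of~$\rho$. Choose a surjection $\CO_Y^{\oplus b}\to\CT$, $b\ge1$, and
let $I$ be the kernel of the surjection $\CO_Z^{\oplus b}\to\rho^*\CT$. With
respect to the pull-back of an ample divisor on~$Y$, the sheaf $I$ has
slope~$0$. Being contained in a trivial bundle, it is semistable. By
Theorem~\ref{th.Bogomolov} and the Hodge index theorem,
$2b\ch_2(I)\le c_1(I)^2\le0$. Finally, $\ch_2(\rho^*\CT)=-\ch_2(I)$.
\end{proof}

\subsection{The weights and the covering}\label{s.covering}
We start the proof of Proposition~\ref{prop.key}. Put
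\begin{equation}\label{eq.weights}
\alpha:=\frac wD,\qquad\beta_\ell:=\frac{\alpha m_\ell}{s_\ell}.
\end{equation}
Since $w\le a+1\le D$ and $wm_\ell\le Ds_\ell$, all these numbers lie in
$(0,1]$. We construct a covering of~$\Pi$ on which they can serve as
coefficients of Cartier divisors. Divisors and their pull-backs are denoted by
the same letters.

\smallskip\noindent\emph{The blow-up.}
Choose a point $o\in\Pi\smallsetminus\lambda(\Sigma)$ which lies on no line
joining two points of~$\fL$ and on no tangent line to a branch of
$\lambda(\Sigma)$ at a point of~$\fL$. Let $S$ be the blow-up of~$\Pi$ at
$\fL\cup\{o\}$, let $E_\ell$ be the exceptional curve over $\ell\in\fL$, and
let $M$ be the class of a line in~$\Pi$. The lines through~$o$ define a
morphism $f\colon S\to\PP^1$. The map $\lambda$ lifts to
$\nu\colon\Sigma\to S$, and
\[
\Gamma:=\nu(\Sigma)\sim DM-\sum m_\ell E_\ell,\qquad
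\nu^*E_\ell=\lambda^{-1}(\ell).
\]
The morphism $f$ has one critical point on each $E_\ell$ and no others. By the
choice of~$o$, these points are not on~$\Gamma$. We have
$-K_S\cdot\Gamma=3D-\sum m_\ell$, and $f\circ\nu$ has degree~$D$. Hence, the
relative tangent bundle $T_f$ satisfies
\begin{equation}\label{eq.tangent}
\deg\nu^*T_f=(-K_S+f^*K_{\PP^1})\cdot\Gamma=D-\sum m_\ell.
\end{equation}

\smallskip\noindent\emph{The base change.}
Let $T\to\PP^1$ be the Galois closure of $f\circ\nu$, of degree~$\tau$. There
are $D$ morphisms $q_1,\dots,q_D\colon T\to\Sigma$ over~$\PP^1$, each of
degree $\tau/D$. The integral surface $S_T:=S\times_{\PP^1}T$ is finite
over~$S$, and the projection $S_T\to T$ has $D$ distinct sections
$\Gamma_j:=(\nu\circ q_j,\mathrm{id})$. They lie in the locus where this
projection is smooth. Therefore, they are Cartier divisors, and the normal
bundle of $\Gamma_j\cong T$ is $q_j^*\nu^*T_f$. The pull-back of~$\Gamma$ is
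$\sum_j\Gamma_j$, as both divisors are flat over~$T$ and agree on the generic
fiber.

Let $\CA_j$ be the pull-back of $q_j^*\CA$ to~$S_T$, and let
$\sigma_j\colon W\otimes\CO\to\CA_j$ be the evaluation map. From
\eqref{eq.tangent} we obtain, on~$S_T$,
\begin{equation}\label{eq.numbers}
\sum_j\Gamma_j^2=\tau\Bigl(D-\sum m_\ell\Bigr),\qquad
\sum_j\CA_j\cdot\Gamma_j=\tau a,\qquad
\sum_jE_\ell\cdot\Gamma_j=\tau m_\ell.
\end{equation}

\smallskip\noindent\emph{The roots.}
Let $n$ be a common denominator of $\alpha$ and all~$\beta_\ell$. Choose local
equations of all divisors $\Gamma_j$, $E_\ell$ on a finite open cover
of~$S_T$. Let $K'$ be a finite Galois extension of $K:=\C(\Pi)$ containing
$\C(S_T)$ and $n$-th roots of all these equations. Put $G:=\Gal(K'/K)$ and
$\delta:=|G|$.

Let $Y$ be the normalization of~$S$ in~$K'$; it is finite over~$S_T$. On~$Y$,
\[
\alpha\Gamma_j,\qquad\beta_\ell E_\ell,\qquad E:=\sum\beta_\ell E_\ell
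\]
are effective Cartier divisors. No two of the divisors $\Gamma_j$, $E_\ell$
have a common component on~$Y$, and the divisors $E_\ell$ are pairwise
disjoint.

Finally, let $\rho\colon Z\to Y$ be the minimal resolution, and let
$\varpi\colon Z\to\Pi$ be the projection. The group $G$ acts on $Y$ and~$Z$.
On~$Z$, the identities~\eqref{eq.numbers} hold with $\tau$ replaced
by~$\delta$, and we have $M^2=\delta$ and $E_\ell^2=-\delta$.

\subsection{The sheaf}\label{s.sheaf}
On~$Y$, consider the sheaves
\[
V_1:=\ker\Bigl(W\otimes\CO_Y\to
 \bigoplus_{\ell}(W/W_\ell)\otimes\CO_{\beta_\ell E_\ell}\Bigr),\qquad
Q:=\bigoplus_j\CA_j(-E)\otimes\CO_{\alpha\Gamma_j}.
\]
Near $E_\ell$, the sheaf $V_1$ is the direct sum of $W_\ell\otimes\CO_Y$ and
$s_\ell$ copies of $\CO_Y(-\beta_\ell E_\ell)$. In particular, $V_1$ is locally
free. We claim that
\begin{equation}\label{eq.inclusion}
\sigma_j(V_1)\subset\CA_j(-E)+\CA_j(-\alpha\Gamma_j).
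\end{equation}
Only the summand $W_\ell\otimes\CO_Y$ near~$E_\ell$ needs to be checked. Let
$\varphi\in W_\ell$. On~$S_T$, the restriction of $\sigma_j(\varphi)$
to~$\Gamma_j$ is $q_j^*\varphi$, which vanishes on the divisor
$q_j^*\nu^*E_\ell=E_\ell|_{\Gamma_j}$. Thus, $\sigma_j(\varphi)$ is a section
of $\CA_j(-E_\ell)+\CA_j(-\Gamma_j)$. Since $\alpha,\beta_\ell\le1$, this
implies~\eqref{eq.inclusion}.

The surface $Y$ is normal, and $E$ and $\Gamma_j$ have no common components.
Hence, the quotient of the right-hand side of~\eqref{eq.inclusion} by
$\CA_j(-\alpha\Gamma_j)$ is the $j$-th summand of~$Q$, and the maps $\sigma_j$
define a homomorphism $V_1\to Q$. It is surjective at the generic point of
each component of each~$\Gamma_j$. Indeed, this point lies neither on~$E$ nor
on any other~$\Gamma_i$, and it maps to the generic point of~$T$, where $W$
generates $q_j^*\CA$. Therefore, the cokernel $\CT$ has finite length.

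We pull everything back to~$Z$, keeping the notation $V_1$, $Q$, and define
$V$ by the exact sequence
\begin{equation}\label{eq.sequence}
0\to V\to V_1\to Q\to\rho^*\CT\to0.
\end{equation}
Thus, $V$ is a subsheaf of $W\otimes\CO_Z$ of rank~$w$. It is invariant under
$G$ (acting trivially on~$W$), since $G$ preserves each $E_\ell$ and permutes
the triples $(\Gamma_j,\CA_j,\sigma_j)$.

\begin{lemma}\label{lem.Chern}
One has $c_1(V)=-wM+\Xi$, where $\Xi$ is a combination of curves contracted
by~$\rho$, and
\[
\frac2\delta\ch_2(V)\ge
 \alpha^2\Bigl(D+\sum_\ell\Bigl(\frac{m_\ell^2}{s_\ell}-m_\ell\Bigr)\Bigr)
 -2\alpha a.
\]
\end{lemma}

\begin{proof}
For an effective divisor $A$ and a line bundle~$B$ on~$Z$, the sheaf
$B\otimes\CO_A$ has $c_1=A$ and $2\ch_2=2B\cdot A-A^2$. Put
$\Theta:=\sum m_\ell^2/s_\ell$. By~\eqref{eq.weights}
and~\eqref{eq.numbers},
\begin{align*}
c_1(V_1)&=-\alpha\sum m_\ell E_\ell,&
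2\ch_2(V_1)&=-\delta\sum s_\ell\beta_\ell^2=-\delta\alpha^2\Theta,\\
c_1(Q)&=wM-\alpha\sum m_\ell E_\ell,&
2\ch_2(Q)&=\delta\Bigl(2\alpha a-2\alpha^2\Theta
 -\alpha^2\Bigl(D-\sum m_\ell\Bigr)\Bigr).
\end{align*}
By~\eqref{eq.sequence}, $\ch(V)=\ch(V_1)-\ch(Q)+\ch(\rho^*\CT)$, and
Lemma~\ref{lem.local} takes care of the last term.
\end{proof}

\subsection{Semistability}\label{s.stable}
The divisor $M$ on~$Z$ is nef, and it is orthogonal to all curves contracted
by~$\varpi$. By Lemma~\ref{lem.Chern}, the slope of~$V$ is~$-\delta$.

\begin{lemma}\label{lem.stable}
The sheaf $V$ is $M$-semistable.
\end{lemma}

\begin{proof}
The slopes of the nonzero subsheaves of $V\subset W\otimes\CO_Z$ are
nonpositive and have bounded denominators, so they attain a maximum. The sum
of two subsheaves of maximal slope has maximal slope, and so does the
saturation of such a subsheaf. Hence, there is a unique largest subsheaf
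$V'\subset V$ of maximal slope. It is saturated and, by the uniqueness,
$G$-invariant.

By Galois descent, the generic fiber of~$V'$ is obtained from a subspace of
$W\otimes K$. Let $U\subset W\otimes\CO_\Pi$ be the saturated subsheaf defined
by this subspace. Put $u:=\rank U=\rank V'$ and $c_1(U)=-eM$; then $e\ge0$.
Outside a finite subset of~$\Pi$, the sheaf $U$ is a subbundle. After
enlarging this subset and removing its preimage from~$Z$, we have
\[
V'=\ker\Bigl(\varpi^*U\to\bigoplus_j\CA_j\otimes\CO_{\alpha\Gamma_j}\Bigr).
\]
The curves removed are orthogonal to~$M$, so this description determines the
slope of~$V'$. Consider the evaluation map
$\lambda^*U\to W\otimes\CO_\Sigma\to\CA$. Since $\Sigma$ is irreducible, there
are only two cases.

\emph{The evaluation map is generically surjective.} Then the displayed map is
surjective outside the preimage of a finite subset of~$\Pi$. Hence,
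\[
c_1(V')\cdot M=-\delta(e+\alpha D)\le-\delta w\le-\delta u.
\]

\emph{The evaluation map is zero.} Then $\varpi^*U\to\CA_j$ vanishes
on~$\Gamma_j$, hence on $\alpha\Gamma_j$, and $c_1(V')\cdot M=-\delta e$. Let
$\Lambda\subset\Pi$ be a general line. The restriction $U|_\Lambda$ is a
subbundle of $W\otimes\CO_\Lambda$ of rank~$u$ and degree~$-e$. A global
section of $U|_\Lambda$ is an element $\varphi\in W$, and $\varphi$ vanishes
at the $D$ points of $\lambda^{-1}(\Lambda)$. Since $\deg\CA<D$, we have
$\varphi=0$. Thus, $0=h^0(U|_\Lambda)\ge u-e$, and again
$c_1(V')\cdot M\le-\delta u$.

In both cases, the slope of $V'$ is at most $-\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.key}}\label{s.key}
Since $M\cdot\Xi=0$ and $\Xi^2\le0$, we have $c_1(V)^2\le\delta w^2$. By
Lemma~\ref{lem.stable} and Theorem~\ref{th.Bogomolov},
$2\ch_2(V)\le\delta w$. Together with Lemma~\ref{lem.Chern}, this gives
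\[
\alpha^2\Bigl(D+\sum_\ell\Bigl(\frac{m_\ell^2}{s_\ell}-m_\ell\Bigr)\Bigr)
 \le w+2\alpha a.
\]
Dividing by $\alpha^2=w^2/D^2$, we obtain the statement.
\qed

\section{Counts and bounds}\label{S.bounds}

\subsection{Proof of Theorem~\ref{th.Pluecker} and Corollary~\ref{cor.ST}}
\label{proof.Pluecker}
We apply Proposition~\ref{prop.key} to the Gauss map
$\lambda\colon\Sigma\to\check\PP^2$ and the finite set
$\fL:=\{\ell\mid m_\ell>s\}$. Let $\CA$ be the pull-back of
$\CO_{\PP^2}(s-1)$, so that $a=(s-1)d<D$. Let $W$ be the space of forms of
degree $s-1$ on~$\PP^2$. As $D\le d(d-1)$, we have $s-1<d$. Hence, $W$ embeds
in $H^0(\Sigma,\CA)$, and $w=s(s+1)/2$.

Let $W_\ell\subset W$ consist of the forms that vanish on the line~$\ell$. Its
codimension is $s_\ell=s$, and its elements vanish on $\lambda^{-1}(\ell)$
by~\eqref{eq.vanish}. The condition $wm_\ell\le Ds$ reads
$(s+1)m_\ell\le2D$. This is clear for $s=1$, and for $s\ge2$ we have
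$(s+1)m_\ell\le2sd\le2D$. The conclusion of Proposition~\ref{prop.key},
multiplied by~$s$, is~\eqref{eq.Pluecker}.

For the corollary, take
\[
s:=\max\bigl\{1,\min\{\lfloor k/2\rfloor,\lfloor D/d\rfloor\}\bigr\}.
\]
Then $s\le k/2$, so that each line with $m_\ell\ge k$ contributes at least
$k^2/2$ to~\eqref{eq.Pluecker}. Since $s+1>\min\{k/2,D/d\}$, we obtain
\[
\frac{k^2}2N_k\le\frac{2D^2}{s+1}+4Dd\le\frac{4D^2}k+6Dd,
\]
which is the first assertion. If $k>d$, then $N_k=0$; otherwise, $D\le d^2$
gives $N_k\le20d^4/k^3$. If $k\ge\varepsilon d$, the same inequality
$D\le d^2$ gives $N_k\le20\varepsilon^{-3}D/d$, and $D\le2d+2g$.
\qed

\subsection{Tangents to reducible curves}\label{s.reducible}
In the rest of this section, $C$ is a reduced curve of degree~$d$.

\begin{lemma}\label{lem.tangent}
Let $0<\eta\le1$ and $d\ge2/\eta$. Then at most $6d/\eta^4$ lines have
$m_\ell(C)\ge4\eta d$.
\end{lemma}

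\begin{proof}
Let $C_i$ be the components of~$C$ that are not lines, and let $d_i$ be their
degrees. Call $C_i$ \emph{small} if $d_i<1/\eta$ and \emph{large} otherwise.
Call a line $\ell$ \emph{special} for~$C_i$ if $m_\ell(C_i)\ge2\eta d_i$. The
components for which $\ell$ is not special contribute at most $2\eta d$ to
$m_\ell(C)$. Hence, if $m_\ell(C)\ge4\eta d$, at least $\eta d$ is contributed
either by the small components or by the large ones for which $\ell$ is
special.

In the former case, $\ell$ is a point of multiplicity at least $\eta d\ge2$ on
the union of the duals of the small components. This union is a reduced curve
of degree at most $d/\eta$. By~\eqref{eq.polar}, it has at most $2/\eta^4$
such points.

In the latter case, since $m_\ell(C_i)<d_i$, the line $\ell$ is special for
large components of total degree at least $\eta d$. By Corollary~\ref{cor.ST},
a large component~$C_i$ has at most
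$d_i/\eta^3+3d_i/\eta^2\le4d_i/\eta^3$ special lines. Counting the pairs
$(\ell,C_i)$ with weight~$d_i$, we see that the number of lines of this kind
is at most $4\sum d_i^2/(\eta^4d)\le4d/\eta^4$.
\end{proof}

\subsection{Lines through singular points}\label{s.singular}
Here we use the complex Szemer\'edi--Trotter theorem of T\'oth~\cite{Toth} and
Zahl~\cite{Zahl}: given $n$ points in the complex projective plane and a real
number $k\ge2$, the number of lines containing at least $k$ of the points is
$O(n^2/k^3+n/k)$, with an absolute constant.

\begin{lemma}\label{lem.singular}
Fix $0<\varepsilon<1$, and let $d$ be large in terms of~$\varepsilon$. Then
there are $O(\varepsilon^{-3}d)$ lines $\ell$ such that
$\sum_{p\in\ell\cap C}(e_p-1)\ge3\varepsilon d/4$ and
$e_p\le\varepsilon d/2$ for all $p\in\ell\cap C$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $P_j:=\{p\in C\mid2^j\le e_p-1<2^{j+1}\}$.
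By~\eqref{eq.polar}, $|P_j|\le d^2/4^j$. Call the points of $P_j$ \emph{heavy}
if $2^j>d^{3/4}$. Again by~\eqref{eq.polar}, there are at most $d^{1/2}$ heavy
points, so that at most $d$ lines pass through two of them.

Let $\ell$ be as in the statement and contain at most one heavy point. Then
the other points contribute at least $\varepsilon d/4$ to the sum. Since
$\sum_j(j+1)^{-2}<2$, there is an index $j$ with $2^j\le d^{3/4}$ such that
$P_j$ contributes at least $\varepsilon d/(8(j+1)^2)$. Thus, $\ell$ contains
at least
\[
k_j:=\frac{\varepsilon d}{2^{j+4}(j+1)^2}
\]
points of~$P_j$. For large~$d$, we have $k_j\ge2$ for all these indices~$j$.
Therefore, the number of such lines is bounded by a constant multiple of
\[
\sum_j\Bigl(\frac{|P_j|^2}{k_j^3}+\frac{|P_j|}{k_j}\Bigr)
 =O\Bigl(\varepsilon^{-3}d\sum_j\frac{(j+1)^6}{2^j}\Bigr)
 =O(\varepsilon^{-3}d).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.pencil}
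If $d$ is even and $e_p<d$, then at most $5d$ totally tangent lines pass
through the point~$p$.
\end{lemma}

\begin{proof}
Let $p=(0:0:1)$ and $n:=d-e_p\ge1$. The equation of~$C$ is
$F=\sum_{i=0}^na_i(x,y)z^i$, where $\deg a_i=d-i$ and $a_n\ne0$. At most $d$
lines through~$p$ correspond to roots of~$a_n$. If any other line $(x:y)$ is
totally tangent, then $n$ is even and $F(x,y,z)$ is a square as a polynomial
in~$z$. The Sylvester matrix of $F$ and $\partial F/\partial z$ has corank at
least $n/2$ at such a point $(x:y)$. Hence, the discriminant of~$F$ with
respect to~$z$ vanishes there to order at least $n/2$. Since $C$ is reduced,
this discriminant is a nonzero form, of degree $(n-1)(2d-n)<2nd$. Thus, there
are fewer than $4d$ such lines.
\end{proof}

\section{Proofs of the main results}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
The case $d=4$ is covered by Proposition~\ref{prop.Elkies}. Let $d\ge6$ and
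$s:=\lfloor d/5\rfloor$. We have $D=d(d-1)$, so that
Theorem~\ref{th.Pluecker} applies. By~\eqref{eq.total}, each totally tangent
line contributes to the left-hand side of~\eqref{eq.Pluecker} at least
\[
\frac d2\Bigl(\frac d2-s\Bigr)\ge\frac{3d^2}{20}.
\]
Since $s+1>d/5$, the right-hand side is
\[
D\Bigl(4d+\frac{2d(d-5)}{s+1}-s\Bigr)
 <D\Bigl(4d+10(d-5)-\frac d5+1\Bigr)<\frac{69}5d^3.
\]
Hence, $t(C)<\frac{20}3\cdot\frac{69}5\,d=92d$.

The Fermat curve $x^d+y^d+z^d=0$ meets each of the $3d$ lines $x=\zeta y$,
$y=\zeta z$, $z=\zeta x$, where $\zeta^d=-1$, at a single point. These lines
are totally tangent. The statement on double planes follows from
\S\ref{s.cover}.
\qed

\subsection{Proof of Theorem~\ref{th.reduced}}\label{proof.reduced}
Let $\ell$ be a line as in the statement. By~\eqref{eq.defect}, either
$m_\ell(C)\ge\varepsilon d/4$ or
$\sum_{p\in\ell\cap C}(e_p-1)\ge3\varepsilon d/4$. The lines of the first kind
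are counted by Lemma~\ref{lem.tangent} with $\eta=\varepsilon/16$, and those
of the second kind by Lemma~\ref{lem.singular}.
\qed

\subsection{Proof of Theorem~\ref{th.normal}}\label{proof.normal}
By the hypothesis, $e_p<d$ for each point~$p$. A totally tangent line
meets~$C$ in at most $d/2$ points. Let $d$ be large. By
Theorem~\ref{th.reduced} with $\varepsilon=1/2$, there are $O(d)$ totally
tangent lines that avoid all points of multiplicity greater than $d/4$.
By~\eqref{eq.polar}, there are at most $32$ such points, and
Lemma~\ref{lem.pencil} applies to each of them. Thus, $t(C)=O(d)$.

It remains to bound $t(C)$ for each fixed $d\ge4$. Let
$\Delta\subset\check\PP^2$ be the union of the duals of the components of~$C$
that are not lines and of the lines dual to the singular points of~$C$. This
is a reduced curve of degree at most $2d^2$. Suppose that $\ell\not\subset C$
is not a singular point of~$\Delta$. By~\eqref{eq.defect}, the line $\ell$ is
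then transversal to~$C$, except for at most one simple tangency or one
singular point~$p$ at which the intersection number is~$e_p$. Thus, $\ell$ has
$d$, $d-2$, or $d-e_p$ points of transversal intersection with~$C$, and it is
not totally tangent. By~\eqref{eq.polar} applied to~$\Delta$, we conclude that
$t(C)\le2d^4$.

The statement on double planes follows from \S\ref{s.cover}.
\qed

\subsection{Proof of Theorem~\ref{th.covers}}\label{proof.covers}
Let $R\equiv(\kappa+3)H$ be the ramification divisor of~$\pi$, and let $C$ be
the reduced branch curve, of degree~$d$. We have $C\le\pi_*R\le(n-1)C$ and
$\deg\pi_*R=n(\kappa+3)$. Hence,
\begin{equation}\label{eq.degree}
\kappa+3\le d\le n(\kappa+3).
\end{equation}
There are at most $n$ lines on~$X$ over any line in~$\PP^2$. In particular, at
most $nd$ lines are mapped into~$C$.

Let $L\subset X$ be a line with $\ell:=\pi(L)\not\subset C$. Suppose that
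$(\ell\cdot C)_p=1$, and let $x\in L$ be the point over~$p$. In suitable local
coordinates at $x$ and~$p$, the map $\pi$ is $(u,v)\mapsto(u,v^e)$ and $\ell$
is given by $u=0$. Since $L\to\ell$ is an isomorphism, we have $e=1$, and
$x\notin R$. Thus, all points of $L\cap R$ lie over points~$p$ with
$(\ell\cdot C)_p\ge2$. By the projection formula,
\[
\kappa+3=L\cdot R\le(n-1)\sum_{(\ell\cdot C)_p\ge2}(\ell\cdot C)_p
 \le2(n-1)\bigl(d-|\ell\cap C|\bigr).
\]
In view of~\eqref{eq.degree}, it follows that
$|\ell\cap C|\le(1-\varepsilon)d$, where $\varepsilon:=1/(2n(n-1))$.

Let $\kappa$, and hence~$d$, be large in terms of~$n$. By
Theorem~\ref{th.reduced}, at most $nc(\varepsilon)d$ of these lines~$L$ have
images that avoid all points of~$C$ of multiplicity greater than
$\varepsilon d/2$. By~\eqref{eq.polar}, there are at most $8/\varepsilon^2$
such points, and they have at most $8n/\varepsilon^2$ preimages in~$X$.

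It remains to bound the number $N$ of lines $L_1,\dots,L_N$ through one point
of~$X$. By adjunction, $L_i^2=-\kappa-2$, and $L_i\cdot L_j\ge1$ for $i\ne j$.
The Hodge index theorem gives
\[
N(N-1)-N(\kappa+2)\le\Bigl(\sum L_i\Bigr)^2\le\frac{N^2}n,
\]
so that $N\le2(\kappa+3)$. Adding up the three contributions and
using~\eqref{eq.degree}, we obtain the bound $c_n\kappa$.
\qed

\end{document}
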